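\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\KOcom}{KO_{\mathrm{com}}}
\newcommand{\rKOcom}{\widetilde{KO}_{\mathrm{com}}}
\newcommand{\rKO}{\widetilde{KO}}
\def\co{\colon\thinspace}

\begin{document}

\begin{abstract}
The real commutative $K$--theory ring of a closed surface was determined by Ramras and Villarreal. We give a short, elementary proof of their result, valid for all connected finite $2$--complexes. The proof compares the second Stiefel--Whitney class of a commutative cocycle with that of its inverse.
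\end{abstract}

\title[Inverse cocycles on two-complexes]{Inverse cocycles and stable bundles over two-dimensional complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N15; Secondary 55R35}
\keywords{Commutative $K$--theory, Stiefel--Whitney class, commuting matrices}
\maketitle

\tableofcontents

\section{Introduction}

Fix a connected finite CW complex $X$. Adem--G\'omez~\cite{AG} built a version of $K$--theory out of vector bundles on $X$ whose transition functions commute with one another, and Adem--G\'omez--Lind--Tillmann~\cite{AGLT} showed that it belongs to a multiplicative cohomology theory. In the real case one obtains a non-unital ring $\rKOcom(X)$ with a forgetful map $\iota_*\co\rKOcom(X)\to\rKO(X)$.

Gritschacher~\cite{Gr} found that the kernel of $\iota_*$ has order two when $X=S^2$. Ramras--Villarreal~\cite[Theorems 4.8 and 5.4]{RV} proved the same for each closed connected surface $\Sigma$. They gave an explicit generator $y$ of the kernel, detected it by a characteristic class $a_2$, and obtained a ring isomorphism $\rKOcom(\Sigma)\cong\rKO(\Sigma)\times\langle y\rangle$ with $2y=y^2=0$. We reprove all of these statements in Theorems~\ref{thm:add} and~\ref{thm:ring}. More generally, whenever $\dim X\leq 2$ we obtain a natural isomorphism of non-unital rings
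\begin{equation}\label{eq:main}
(\iota_*,a)\co\rKOcom(X)\xrightarrow{\ \cong\ }\rKO(X)\times H^2(X;\F_2),
\end{equation}
where the second factor has the zero product.

The class $a$ is the sum of $w_2$ of a commutative cocycle and $w_2$ of its inverse. In~\cite[Remark 5.2]{RV} this formula for $a_2$ is derived after the additive calculation is finished. Taking it as the starting point leaves three short steps. First, inversion changes the basic map $S^2\to\Bcom O(2)$ only on one rectangle, from which we read off that $a\neq0$ (Proposition~\ref{prop:sphere}). Second, linear algebra and a single $3$--simplex show that $\pi_2(\Bcom O(n))$ has at most four elements for odd $n\geq3$ (Proposition~\ref{prop:bound}), so a count shows that (\ref{eq:main}) is bijective. Third, $w_2$ of a product of reduced classes depends only on $w_1$ of the factors, which inversion preserves, so $a$ vanishes on products.

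The proof in~\cite{RV} uses a clutching construction for closed covers, a spectral sequence, the eight components of the space of commuting triples in $SO(3)$, a stability theorem for $\Bcom O(n)$, the cohomology of $\Bcom O(2)$ computed by Antol\'in-Camarena--Gritschacher--Villarreal~\cite{ACGV}, and generators for the ring $KO(\Sigma)$. Two later papers offer other routes to the second homotopy group. Gritschacher--Hausmann~\cite{GH} compute $\pi_*(\Bcom O)$ by equivariant stable homotopy theory, and Villarreal~\cite{Vi} computes $\pi_2(\Bcom G)$ for compact connected $G$ from the spectral sequence calculation of~\cite{RV} and the theory of almost commuting elements. Our proof of (\ref{eq:main}) needs none of these results. We use~\cite{ACGV} only in the Appendix, to check that $a$ is the class called $a_2$ in~\cite{RV}, whose definition refers to that paper.

\begin{remark}
Besides the formula for $a$, we owe several ideas to~\cite{RV}: the cocycle behind Section~\ref{sec:sphere}, its detection by inversion, the passage to $SO(n)$ for odd $n$, and the bounding of $H_2$ through components of spaces of commuting tuples. The triple in Proposition~\ref{prop:bound} is one of those tabulated in~\cite[Lemma 4.3]{RV}. Lemma~\ref{lem:pairs} is an easy case of the count of components due to Higuera Rojo~\cite{HR}, and a similar deformation appears in~\cite[Section 2]{GH}. We prove what we need of each.
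\end{remark}

\section{Commuting matrices and the inversion map}\label{sec:inv}

For a topological group $G$, let $BG$ be the realization of the nerve of $G$, and write
\[[g_1|\cdots|g_k]\co\Delta^k\to BG\]
for the simplex labeled by $(g_1,\ldots,g_k)$. Thus the triangle $[g|h]$ has edges $[h]$, $[gh]$ and $[g]$. The spaces $C_k(G)\subset G^k$ of commuting tuples form a simplicial subspace of the nerve, with realization $\Bcom G$ (Adem--Cohen--Torres-Giese~\cite{ACT}). We denote the inclusion by $\iota\co\Bcom G\to BG$. The edges $[g]$ sweep out a copy of the suspension $S^1\wedge G$ inside $\Bcom G$. A homotopy class of maps $X\to\Bcom G$ is called a \emph{transitionally commutative structure} on the underlying $G$--bundle.

Inversion is a homomorphism on each abelian subgroup of $G$. Hence the maps $(g_1,\ldots,g_k)\mapsto(g_1^{-1},\ldots,g_k^{-1})$ are simplicial on $C_\bullet(G)$ and define an involution
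\[\phi\co\Bcom G\to\Bcom G,\]
written $\phi^{-1}$ in~\cite{RV}. Both $\iota$ and $\phi$ are natural for homomorphisms of groups.

\begin{definition}
Let $G$ be $O(n)$ or the infinite orthogonal group $O$, and write $w_k$ also for the pullback of the universal Stiefel--Whitney class along $\iota$. We set
\[a=w_2+\phi^*w_2\in H^2(\Bcom G;\F_2).\]
\end{definition}

This class satisfies $\phi^*a=a$ and is compatible with the inclusions $O(n)\subset O(n+1)\subset O$.

We use the same conventions for commutative $K$--theory as~\cite{RV}. Block sum and Kronecker product make $\coprod_n[X,\Bcom O(n)]$ a semi-ring, with Grothendieck ring $\KOcom(X)$. The reduced theory is
\[\rKOcom(X)=\colim_n\,[X,\Bcom O(n)]=[X,\Bcom O].\]
It gets its ring structure from the bijection with the rank zero ideal of $\KOcom(X)$ that sends $g\co X\to\Bcom O(n)$ to $[g]-n$ (see~\cite[Section 5]{AGLT}). Since block sum and Kronecker product are group homomorphisms, $\iota_*$ and $\phi_*$ are ring homomorphisms. For $x\in\rKOcom(X)$ we put $\bar x=\phi_*x$ and $w_k(x)=w_k(\iota_*x)$, so that the value of $a$ on $x$ is
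\[a(x)=w_2(x)+w_2(\bar x).\]

\begin{lemma}\label{lem:additive}
For $x,z\in\rKOcom(X)$ we have $w_1(\bar x)=w_1(x)$ and $a(x+z)=a(x)+a(z)$.
\end{lemma}

\begin{proof}
The class $w_1$ is pulled back from $\Bcom O(1)$ along the determinant, and $\phi$ is the identity on $\Bcom O(1)$. This gives the first equation. For the second, add the Whitney formula
\[w_2(x+z)=w_2(x)+w_2(z)+w_1(x)w_1(z)\]
to the same formula for $\bar x$ and $\bar z$. The terms involving $w_1$ cancel.
\end{proof}

\section{A transitionally commutative structure over the sphere}\label{sec:sphere}

Let $R_\theta\in SO(2)$ be rotation through the angle $\theta$, and let $A=\diag(1,-1)$. Consider the solid prism
\begin{equation}\label{eq:prism}
[0,\pi]\times\Delta^2\to BO(2),\qquad(\theta,t)\mapsto[R_\theta|A](t).
\end{equation}
Its two triangular faces are $[I|A]$ and $[-I|A]$, and its three rectangular faces are swept out by the edges $[A]$, $[R_\theta A]$ and $[R_\theta]$. All five faces lie in $\Bcom O(2)$, because $\pm I$ commutes with $A$. Identifying $P=\partial([0,\pi]\times\Delta^2)$ with $S^2$, we obtain a map
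\[f\co S^2\to\Bcom O(2).\]
This is the map $f_1$ of~\cite{RV} in different coordinates (Lemma~\ref{lem:f1}).

\begin{proposition}\label{prop:sphere}
The map $\iota\circ f$ is nullhomotopic, and $f^*a\neq0$.
\end{proposition}

\begin{proof}
The prism (\ref{eq:prism}) is a nullhomotopy of $\iota\circ f$.

The matrices $\pm I$ and the reflections $A$ and $R_\theta A$ are their own inverses, so $f$ and $\phi\circ f$ agree on four of the five faces. On the remaining rectangle, $f$ sweeps out the edges $[R_\theta]$ and $\phi\circ f$ sweeps out the edges $[R_{-\theta}]$, for $0\leq\theta\leq\pi$. These are the two halves of the sphere $T=S^1\wedge SO(2)$, each covered once. In homology with $\F_2$--coefficients we therefore have
\[f_*[S^2]+\phi_*f_*[S^2]=[T],\]
and so $\langle f^*a,[S^2]\rangle=\langle w_2,[T]\rangle$. The inclusion $T\to BSO(2)$ is adjoint to the standard equivalence $SO(2)\simeq\Omega BSO(2)$, so it generates $\pi_2(BSO(2))$. Hence $\langle w_2,[T]\rangle=1$.
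\end{proof}

\section{Commutative $K$--theory in dimension two: Additive structure}

Throughout this section $n\geq3$ is odd, so that $O(n)=SO(n)\times\{\pm I\}$.

\subsection{Bounding $\pi_2(\Bcom SO(n))$}

Define commuting involutions in $SO(n)$ by
\[u=\diag(-1,-1,1)\oplus I_{n-3},\qquad v=\diag(1,-1,-1)\oplus I_{n-3}.\]
Two pairs in $C_2(SO(n))$ that are conjugate under $O(n)$ are also conjugate under the connected group $SO(n)$, and so lie in the same path component.

\begin{lemma}\label{lem:pairs}
Every point of $C_2(SO(n))$ can be joined by a path to $(I,I)$ or to $(u,v)$.
\end{lemma}

\begin{proof}
Let $(g,h)\in C_2(SO(n))$. By the spectral theorem for commuting orthogonal matrices, $\R^n$ is an orthogonal sum of planes on which $g$ and $h$ act by rotations and lines on which they act by a pair of signs. Two lines with the same pair of signs form such a plane, so we may assume that no pair of signs occurs twice. Now shrink all the rotation angles to zero.

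The product of the pairs of signs is $(\det g,\det h)=(1,1)$. Hence either none or all of $(-1,1)$, $(-1,-1)$, $(1,-1)$ occur. In the first case our path ends at $(I,I)$, and in the second it ends at a conjugate of $(u,v)$.
\end{proof}

\begin{proposition}\label{prop:bound}
The space $B=\Bcom SO(n)$ is simply connected, and $\pi_2(B)$ has at most four elements.
\end{proposition}

\begin{proof}
Write $C_k=C_k(SO(n))$, and let $S_k\subset C_k$ consist of the tuples having an entry equal to $I$. In the skeletal filtration of $B$, the first term is $F_1=S^1\wedge SO(n)$, and $F_k$ is obtained from $F_{k-1}$ by attaching $C_k\times\Delta^k$ along $(C_k\times\partial\Delta^k)\cup(S_k\times\Delta^k)$. Like any pair of compact real algebraic sets, $(C_k,S_k)$ can be triangulated~\cite[Theorem 9.2.1]{BCR}. So $B$ is built from $F_1$ by attaching cells $\sigma\times\Delta^k$, where $k\geq2$ and $\sigma$ is a simplex of $C_k$. These cells have dimension at least two, and those of dimension two are triangles $[g|h]$. As $F_1$ is simply connected, so is $B$, and the triangles generate $H_2(B,F_1;\Z)$.

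A path in $C_2$ gives a homotopy of maps $(\Delta^2,\partial\Delta^2)\to(B,F_1)$, so the class of $[g|h]$ depends only on the path component of $(g,h)$. The triangle $[I|I]$ is constant and represents zero. By Lemma~\ref{lem:pairs}, the group $H_2(B,F_1;\Z)$ is thus generated by $[u|v]$. The boundary of the $3$--simplex $[u|u|v]$ gives the relation
\[[u|v]-[I|v]+[u|uv]-[u|u]=0.\]
Since $SO(n)$ is connected, $(I,v)$ and $(u,u)$ lie in the component of $(I,I)$. Exchanging the first two coordinates of $\R^n$ conjugates $(u,uv)$ to $(u,v)$. The relation therefore reads $2[u|v]=0$. From the exact sequence
\[\Z/2\cong H_1(SO(n);\Z)\cong H_2(F_1;\Z)\to H_2(B;\Z)\to H_2(B,F_1;\Z)\]
we see that $H_2(B;\Z)$ has at most four elements, and the Hurewicz Theorem finishes the proof.
\end{proof}

\subsection{The group $\rKOcom(X)$}

We view $a$ as a map to the Eilenberg--MacLane space $K(\F_2,2)$.

\begin{proposition}\label{prop:conn}
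The map
\[(\iota,a)\co\Bcom O(n)\to BO(n)\times K(\F_2,2)\]
is $3$--connected: it is bijective on $\pi_k$ for $k\leq2$ and surjective on $\pi_3$.
\end{proposition}

\begin{proof}
Both spaces are connected. We have compatible decompositions
\[\Bcom O(n)=\Bcom SO(n)\times B\{\pm I\},\qquad BO(n)=BSO(n)\times B\{\pm I\}.\]
By Proposition~\ref{prop:bound}, the map is an isomorphism on $\pi_1$, and $\pi_2$ of its source has at most four elements.

Evaluation of $w_2$ identifies $\pi_2(BO(n))$ with $\Z/2$, so $\pi_2$ of the target is $\Z/2\oplus\Z/2$. Regard $f$ and $\phi\circ f$ as maps to $\Bcom O(n)$. By Proposition~\ref{prop:sphere} and the definition of $a$, the pair $(w_2,a)$ takes the value $(0,1)$ on the first and $(1,1)$ on the second. Thus our map is surjective on $\pi_2$, and hence bijective. Finally, $\pi_3$ of the target is $\pi_2(SO(n))=0$.
\end{proof}

We write $i$ for the inclusion of $\Bcom O(2)$ in $\Bcom O$. Given a closed connected surface $\Sigma$, choose a cell structure with one $2$--cell, and let $c\co\Sigma\to S^2$ be the quotient by the $1$--skeleton.

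\begin{theorem}\label{thm:add}
For each connected finite CW complex $X$ of dimension at most two,
\[(\iota_*,a)\co\rKOcom(X)\to\rKO(X)\oplus H^2(X;\F_2)\]
is an isomorphism of groups. In particular, if $\Sigma$ is a closed connected surface, then
\[\rKOcom(\Sigma)\cong\rKO(\Sigma)\oplus\Z/2,\]
the class $y=[i\circ f\circ c]$ generates $\ker(\iota_*)$, and $a(y)$ generates $H^2(\Sigma;\F_2)$.
\end{theorem}

\begin{proof}
A $3$--connected map induces a bijection on homotopy classes of maps out of any CW complex of dimension at most two~\cite[Corollary 7.6.23]{Sp}. So Proposition~\ref{prop:conn} gives bijections
\[[X,\Bcom O(n)]\to[X,BO(n)]\times H^2(X;\F_2),\]
compatible with stabilization. Their colimit over odd $n$ is $(\iota_*,a)$, which is additive by Lemma~\ref{lem:additive}.

For a surface, $c^*\co H^2(S^2;\F_2)\to H^2(\Sigma;\F_2)$ is an isomorphism, so Proposition~\ref{prop:sphere} gives $\iota_*y=0$ and $a(y)\neq0$.
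\end{proof}

\section{Commutative $K$--theory in dimension two: Multiplicative structure}

The ring structure comes from a standard identity in ordinary $K$--theory.

\begin{lemma}\label{lem:product}
If $\xi,\eta\in\rKO(X)$, then $w_2(\xi\eta)=w_1(\xi)w_1(\eta)$.
\end{lemma}

\begin{proof}
By the splitting principle we may take $\xi=\sum_j(L_j-1)$ and $\eta=\sum_k(M_k-1)$, where $L_j$ and $M_k$ are line bundles with first Stiefel--Whitney classes $l_j$ and $m_k$. Then $\xi\eta=\sum_{j,k}(L_j\otimes M_k-L_j-M_k+1)$ has total Stiefel--Whitney class
\[\prod_{j,k}\frac{1+l_j+m_k}{(1+l_j)(1+m_k)}=1+\sum_{j,k}l_jm_k+(\text{terms of degree}\geq3).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:ring}
Let $X$ be as in Theorem~\ref{thm:add}, and give $H^2(X;\F_2)$ the zero product. Then $(\iota_*,a)$ is an isomorphism of non-unital rings. In particular, a closed connected surface $\Sigma$ has
\[\rKOcom(\Sigma)\cong\rKO(\Sigma)\times\langle y\rangle,\qquad 2y=y^2=0.\]
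\end{theorem}

\begin{proof}
The map is an isomorphism of groups, and $\iota_*$ is multiplicative. For $x,z\in\rKOcom(X)$, Lemmas~\ref{lem:product} and~\ref{lem:additive} give
\[a(xz)=w_2(xz)+w_2(\bar x\bar z)=w_1(x)w_1(z)+w_1(\bar x)w_1(\bar z)=0.\qedhere\]
\end{proof}

\appendix

\section{The map $f_1$ and the class $a_2$}

Theorem 4.8 of~\cite{RV} is phrased in terms of a map $f_1$ and a class $a_2$. Here we recall their definitions and check that they agree with $f$ and $a$. The preceding proofs do not depend on this comparison.

\subsection{The map}

Let $\D$ be the cover of $S^2\subset\R^3$ by the lunes
\[D_1=\{x_0\leq0\},\qquad D_2=\{x_0\geq0,\ x_2\geq0\},\qquad D_3=\{x_0\geq0,\ x_2\leq0\},\]
and put $\theta(x)=\arccos x_1$. The commutative cocycle $\alpha_{12}=R_\theta$, $\alpha_{23}=A$, $\alpha_{13}=R_\theta A$ defines a map $|N\alpha|\co|N\D|\to\Bcom O(2)$ on the realization of the \v{C}ech nerve. The homotopy class of $f_1\co S^2\to\Bcom O(2)$ is defined by the condition $f_1\circ p\simeq|N\alpha|$, where the homotopy equivalence $p\co|N\D|\to S^2$ is the projection.

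\begin{lemma}\label{lem:f1}
For a suitable identification $P\cong S^2$, the maps $f$ and $f_1$ are homotopic.
\end{lemma}

\begin{proof}
The simplices of $|N\D|$ with increasing indices form the subspace
\[Y=\{(x,(t_1,t_2,t_3))\in S^2\times\Delta^2 : x\in D_j\text{ whenever }t_j>0\}.\]
This is a $2$--sphere, obtained from $S^2$ by widening the three arcs $D_j\cap D_k$ to rectangles and the two triple points to triangles. Define $q\co Y\to P$ by $q(x,t)=(\theta(x),t)$. Comparing $\alpha$ with (\ref{eq:prism}) shows that $|N\alpha|$ restricts to $f\circ q$ on $Y$, so $f_1\circ p|_Y\simeq f\circ q$. Now $p|_Y$ is a homeomorphism over the interior of $D_1$, and $q$ is a homeomorphism over the interior of a triangular face. Both maps therefore have degree $\pm1$, which proves the claim.
\end{proof}

\subsection{The class}

According to~\cite[Theorem 1.2]{ACGV}, the group $H^2(\Bcom O(2);\F_2)$ has a basis $w_1^2,w_2,\bar r$ with $\bar r^2=0$. In~\cite[Definition 4.6]{RV}, the class $a_2\in H^2(\Bcom O;\F_2)$ is specified by the equation $i^*a_2=\bar r$.

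\begin{lemma}
The class $a$ is the only element of $H^2(\Bcom O;\F_2)$ restricting to $\bar r$. Thus $a=a_2$.
\end{lemma}

\begin{proof}
Restrict from $\Bcom O(2)$ to the classifying space of the diagonal subgroup $O(1)^2$, whose cohomology is a polynomial ring $\F_2[l,m]$. The nilpotent class $\bar r$ goes to zero, while $w_1^2$ and $w_2$ go to $l^2+m^2$ and $lm$. So the kernel in degree two is $\{0,\bar r\}$. The class $i^*a$ lies in this kernel because $\phi$ is the identity on $B(O(1)^2)$, and it is non-zero by Proposition~\ref{prop:sphere}. Hence $i^*a=\bar r$.

By Proposition~\ref{prop:conn}, the classes $w_1^2,w_2,a$ form a basis of $H^2(\Bcom O(n);\F_2)$ for every odd $n\geq3$, and so of the inverse limit $H^2(\Bcom O;\F_2)$. Thus $i^*$ takes a basis to a basis in degree two, and uniqueness follows.
\end{proof}

\end{document}
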